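\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb P}
\newcommand{\Aa}{\mathcal A}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{On the number of toric structures of a contact manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

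\begin{abstract}
We prove that in each odd dimension greater than three there are closed contact manifolds with
infinitely many inequivalent good toric structures. Hence the contact analogue of the finiteness
theorems of Karshon--Kessler--Pinsonnault and McDuff is false. Regular toric structures behave in
the opposite way: the prequantizations of two toric symplectic $4$-manifolds are contactomorphic
if and only if these manifolds are symplectomorphic. In any dimension, under a positivity
condition, the contact structure of a toric prequantization determines the cohomology ring, the
symplectic class and the first Chern class of its base.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A \emph{good toric structure} on a closed contact manifold of dimension $2n+1$ is an effective
contact action of $\T^{n+1}$ whose Lie algebra contains a Reeb vector field. Lerman~\cite{Le1}
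classified these actions by their moment cones. His theorem does not say when two different cones
give the same contact manifold. This is the \emph{contact equivalence problem} of Boyer and
Pati~\cite{BP}, and its most basic case is the following.

\begin{question} \label{q:finite}
Does a closed contact manifold carry only finitely many good toric structures, up to
contactomorphisms and automorphisms of the torus?
\end{question}

For closed symplectic manifolds the answer is yes, by Karshon--Kessler--Pinsonnault~\cite{KKP} in
dimension $4$ and McDuff~\cite{Mc2} in general. Lerman found infinitely many non-conjugate tori
acting on overtwisted $3$-manifolds~\cite{Le4}, but these actions are not good. He also found, for
each $N$, a contact structure on $S^2\times S^3$ with at least $N$ good toric
structures~\cite{Le3}, and Boyer~\cite{Bo} developed such examples into the theory of Sasaki
bouquets. These constructions give finitely many toric structures on each contact manifold. As far
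as we know, Question~\ref{q:finite} has been open.

Our approach to this question starts from the work of Abreu and Macarini~\cite{AM}, which turns the question into one
about volumes.

\begin{defn} \label{def:V}
For a good cone $C\subset\R^{n+1}$ with defining normals $\nu_1,\ldots,\nu_d$, let
\[
V(C) := (n+1)!\,\vol\left(\conv(0,\nu_1,\ldots,\nu_d)\right).
\]
\end{defn}

There are finitely many lattice polytopes of given dimension and bounded volume, up to integral
affine equivalence~\cite{LZ}. So Question~\ref{q:finite} asks whether $V$ is bounded on the toric
structures of a fixed contact manifold.

\begin{rem} \label{rem:AM}
When the first Chern class vanishes, $V$ is the normalized volume of the toric diagram. The idea
of~\cite{AM} is to read this volume from subdivisions of the diagram, in two ways. A Reeb vector
subdivides it into simplices, one for each simple closed orbit, whose normalized volumes are twice the
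reciprocals of the mean indices. A regular unimodular subdivision gives a crepant toric filling, whose
Euler characteristic is $V$. When such a filling exists, as it always does in dimension $5$, they
conclude that $V$ is a contact invariant. See~\cite{AMM,AMR} for later developments, all with
torsion first Chern class.
\end{rem}

We follow the second kind of subdivision when the first Chern class is not torsion. Mean indices are then
no longer well defined.

\subsection{Main results} \label{ss:main}

If the normals do not lie on a hyperplane, the simplices of a unimodular subdivision may fill only a
small part of the polytope in Definition~\ref{def:V}. We use this to let $V$ grow while the topology of
the toric filling stays fixed. The filling then deforms to a subcritical Stein domain, whose contact
boundary depends only on topological data. This answers Question~\ref{q:finite}.

\begin{thm} \label{thm:infinite}
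For all $n\geq 2$, $k\geq 2$ and $m\geq 1$ there is a closed simply connected contact manifold
$(M,\xi)$ of dimension $2n+1$, with $b_2(M)=k$ and $c_1(\xi)$ of divisibility $m$, that carries
infinitely many inequivalent good toric structures.
\end{thm}

\begin{example} \label{ex:five}
For $p,q\in\N=\{1,2,\ldots\}$ consider the good cone in $\R^3$ with normals
\[
(1,0,0)\,,\ (0,1,0)\,,\ (0,0,1)\,,\ (2,-1,p)\,,\ (-1,2,q)\,.
\]
It has $V\geq\max(p,q)$, but its contact manifold depends only on $\gcd(p,q)$. When this number is
even, the manifold is $\#_2\, S^2\times S^3$.
\end{example}

A good toric structure is \emph{regular} if one of its Reeb vector fields generates a free circle
action. The contact manifold is then the prequantization $P(B,\omega)$ of an integral toric symplectic
manifold $(B,\omega)$. Given two regular Reeb flows of the same contact structure, which need not
commute, we glue the filling defined by one to the cap defined by the other. The resulting closed
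manifold yields an identity between
the volumes of the two bases.

\begin{thm} \label{thm:rigid}
Let $(B,\omega)$ and $(B',\omega')$ be closed connected integral symplectic $2n$-manifolds whose
integral cohomology rings are generated in degree two, e.g. toric ones. Suppose that
\begin{itemize}
\item[(N)] for some compatible almost complex structure on $B$, every holomorphic sphere $S$ satisfies
$c_1(S)\leq\omega(S)$.
\end{itemize}
If $P(B,\omega)$ and $P(B',\omega')$ are contactomorphic, then there is a graded ring isomorphism
$H^*(B;\Z)\to H^*(B';\Z)$ taking $[\omega]$ to $[\omega']$ and $c_1(B)$ to $c_1(B')$. In particular,
$B$ and $B'$ have the same volume.
\end{thm}

For toric $B$, condition (N) holds when $[\omega]-c_1(B)$ is nef. In dimension $5$ it can be dropped,
and we get a full solution of the equivalence problem in the regular case.

\begin{thm} \label{thm:five}
The prequantizations of two integral toric symplectic $4$-manifolds are contactomorphic if and only if
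these manifolds are symplectomorphic.
\end{thm}

\subsection{Applications} \label{ss:app}

Each good toric structure preserves a Sasakian structure~\cite{BG}, and conjugacy classes of such tori
index Sasaki cones in the bouquet of the contact structure~\cite{Bo}. So Theorem~\ref{thm:infinite}
gives the following.

\begin{cor} \label{cor:bouquet}
In each odd dimension greater than three there is a closed contact manifold whose contactomorphism
group has infinitely many conjugacy classes of maximal tori of Reeb type. Its Sasaki bouquet is infinite.
\end{cor}

\begin{cor} \label{cor:regular}
A closed contact $5$-manifold carries only finitely many regular toric structures.
\end{cor}
\begin{proof}
The moment cone of a regular toric structure is the cone over the Delzant polytope of its base. By
Theorem~\ref{thm:five} all these bases are symplectomorphic, so by~\cite{KKP} there are finitely many
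polytopes up to integral affine equivalence.
\end{proof}

\begin{rem} \label{rem:lerman}
Let $\omega_{a,b}$ be the product form on $S^2\times S^2$ with coprime areas $a>b\geq1$. Lerman
asked~\cite[Question 1]{Le3} whether $P(S^2\times S^2,\omega_{a,b})$ depends only on $a-b$. A
negative answer is contained in~\cite[Theorem 1]{BP}, which follows~\cite{Pa} and rests on the
invariance of Morse--Bott contact homology (see~\cite[Remark 1.4]{AM} for the foundational issue).
Hamilton~\cite{Ha} used contact homology to extract information on the divisibility of the canonical
class of the base. Theorem~\ref{thm:five} uses no contact homology. In Lerman's family it recovers both
$a$ and $b$, and it covers toric bases with any second Betti number.
\end{rem}

\begin{rem}
We do not solve the equivalence problem for all non-regular toric structures. In particular, we do not
know whether Theorem~\ref{thm:infinite} has an analogue with $b_2(M)=1$.
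\end{rem}

\section{Toric contact manifolds, fillings and Gromov--Witten invariants}
\label{s:prelim}

This section collects the results that we quote.

\subsection{Good cones and prequantizations} \label{ss:cones}

A strictly convex rational polyhedral cone $C\subset\R^{n+1}$ with non-empty interior is \emph{good} if
the primitive inward normals of the facets through any non-zero point of $C$ are part of a basis of
$\Z^{n+1}$. Each good cone is the moment cone of a unique closed connected toric contact manifold
$(M_C,\xi_C)$, and these are the good toric structures~\cite{Le1}. Equivalent structures have
$GL(n+1,\Z)$-equivalent cones, hence the same $V$.

If the normals $\nu_1,\ldots,\nu_d$ generate $\Z^{n+1}$, then $M_C$ is simply connected and
$H_2(M_C;\Z)$ is the lattice of integral relations $\sum b_j\nu_j=0$. The value of $c_1(\xi_C)$ on such a
relation is $\sum b_j$. See~\cite{Le2} and~\cite[Section 3]{AMM}.

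The prequantization $P(B,\omega)$ is the principal $\R/\Z$-bundle $\pi:M\to B$ with a connection form
$\alpha$ such that $d\alpha=\pi^*\omega$, and with contact structure $\ker\alpha$. If $B$ is simply
connected, it depends only on the symplectomorphism type of $(B,\omega)$.

\subsection{Subcritical fillings} \label{ss:subcritical}

The next lemma is a standard consequence of the $h$-principle; cf.~\cite{DGvK} for $n=2$.

\begin{lemma} \label{lem:subcritical}
Let $W$ and $W'$ be Stein domains of real dimension $2n+2\geq6$, defined by strictly plurisubharmonic Morse
functions with critical points of index at most $2$. Suppose that their boundaries are connected and simply
connected, and that some isomorphism $H_2(\partial W;\Z)\to H_2(\partial W';\Z)$ preserves the first
Chern class. Then $\partial W$ and $\partial W'$ are contactomorphic.
\end{lemma}
\begin{proof}
The domain $W$ is built from its boundary with handles of index at least $4$, so the inclusion of the boundary
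induces isomorphisms on $\pi_1$ and $H_2$. Thus $W$ has the homotopy type of a simply connected
$2$-complex. By Smale's theorem~\cite{Sm} and handle slides, it is a ball with $2$-handles whose cores
represent any given basis of $H_2$. The attaching circles form a trivial link, and the framings are
determined by $w_2=c_1 \bmod 2$. The same holds for $W'$. Hence there is an orientation preserving
diffeomorphism $W\to W'$ that preserves $c_1$.

The space $SO(2n+2)/U(n+1)$ is simply connected with $\pi_2=\Z$. So the only obstruction to a homotopy between
the two almost complex structures is a class in $H^2(W;\Z)$. Twice this class is the difference of the first
Chern classes, so it vanishes. Two subcritical Weinstein structures on a domain of dimension greater than
$4$, whose symplectic forms are homotopic as non-degenerate $2$-forms, are Weinstein
homotopic~\cite[Chapter 14]{CE}. Gray's theorem concludes the proof.
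\end{proof}

\subsection{Gromov--Witten invariants} \label{ss:GW}

All invariants are connected and of genus zero, and all insertions have even degree. We write
$\la\tau_{a_1}\gamma_1,\ldots,\tau_{a_k}\gamma_k\ra_A$ for descendant invariants, omit $\tau_0$, and call
an invariant \emph{primary} if all $a_i=0$. A \emph{point insertion} is $\tau_0(\pt)$. We use deformation
invariance, the unit and divisor axioms, the WDVV equation and the topological recursion relation. On a
manifold of dimension $2n+2$, a non-zero primary invariant satisfies
\begin{equation} \label{eq:dim}
\sum_i\left(\tfrac12\deg\gamma_i-1\right)=n-2+c_1(A)\,.
\end{equation}

Let $Z$ be a symplectic divisor without odd integral cohomology. Fix a homogeneous basis $\{\delta\}$ of
$H^*(Z;\Q)$ containing $1$, with Poincar\'e dual basis $\{\delta^\vee\}$. Invariants relative to $Z$ are written
$\la\,\cdots\mid\eta\ra_A$, where $\eta$ is an unordered list of pairs $(d,\delta)$. The contact orders $d\geq1$ add
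up to $Z\cdot A$. We quote two results about them.

\smallskip
\noindent\emph{Degeneration formula} (\cite{LR}, \cite[Section 3]{HLR}). Let a symplectic cut~\cite{Le5} split $Y$
into $(Y_+,Z)$ and $(Y_-,Z)$. An invariant of $Y$ in class $A$, each of whose insertions is supported on one side,
is a finite sum over trees with positive coefficients. Each vertex belongs to one side and carries a homology
class and some of the insertions of that side. The classes glue to $A$. Each edge joins the two sides and carries
a pair $(d,\delta)$. A tree contributes the product of the relative invariants of its vertices, with $(d,\delta)$
at the $Y_+$ end of each edge and $(d,\delta^\vee)$ at the $Y_-$ end.

\smallskip
\noindent\emph{Fiber classes} (\cite[Section 1]{MP}, \cite[Sections 5 and 7]{HLR}). Let $P\to Z$ be the
projective completion of a line bundle, with fiber $F$, zero section $\iota:Z\to P$ and section at infinity
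$Z_\infty$. Relative to $Z_\infty$ one has
\begin{equation} \label{eq:fiber}
\la\tau_{d_1-1}\iota_*\delta_1,\ldots,\tau_{d_r-1}\iota_*\delta_r\mid(d,\delta^\vee)\ra_{dF}=
\begin{cases}
0 & \text{if } d_1+\cdots+d_r<d-1+r\,,\\
\int_Z\delta^\vee & \text{if } r=0,\ d=1\,,\\
\frac{1}{d!}\int_Z\delta_1\delta^\vee & \text{if } r=1,\ d=d_1\,.
\end{cases}
\end{equation}
Here $d-1+r$ is the complex virtual dimension of the space of such maps to one fiber.

\section{Proof of Theorem~\ref{thm:infinite}}
\label{s:infinite}

Fix $n\geq2$, $k\geq2$ and $a=(a_1,\ldots,a_k)$ with $a_l\in\N^{n-1}$. Let $|a_l|$ be the sum of the entries of
$a_l$, and set $c_0=0$ and $c_j=a_1+\cdots+a_j$. The proof has four steps:
\begin{itemize}
\item[1)] Define a good cone $C_a$ and compute the topology of its contact manifold $M_a$.
\item[2)] Place the symplectization of $M_a$ in a family $Y_t$ of K\"ahler quotients.
\item[3)] Show that $Y_t$ gives a subcritical Stein filling of $M_a$ for small $t\neq0$.
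\item[4)] Make $V(C_a)$ large without changing the topological data.
\end{itemize}

\subsection{The cones}

In $\R\times\R\times\R^{n-1}$ let
\[
C_a:=\Big\{(x,y,s)\ \Big|\ s_1,\ldots,s_{n-1}\geq0\,,\ \ y\geq\sum_{j=0}^k\max\left(x+\la c_j,s\ra,0\right)\Big\}.
\]
The numbers $x+\la c_j,s\ra$ are non-decreasing in $j$, and strictly increasing when $s\neq0$. Hence the facets
of $C_a$ have as normals the last $n-1$ coordinate vectors $e_1,\ldots,e_{n-1}$ and
\[
\nu_l=\Big(l-k-1,\ 1,\ -\sum_{j=l}^k c_j\Big),\qquad l=0,\ldots,k+1\,.
\]
We have $\nu_{l+1}-\nu_l=(1,0,c_l)$. So each set
\begin{equation} \label{eq:basis}
\{\nu_l,\nu_{l+1},e_1,\ldots,e_{n-1}\}\,,\qquad l=0,\ldots,k\,,
\end{equation}
is a basis of $\Z^{n+1}$, and
\begin{equation} \label{eq:relation}
\nu_{l-1}-2\nu_l+\nu_{l+1}=\sum_i (a_l)_i\,e_i\,,\qquad l=1,\ldots,k\,.
\end{equation}

At a point of $C_a$ the values of the $\nu_l$ form a non-negative convex sequence, by~\eqref{eq:relation}. If
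two non-consecutive values vanish, so do all those in between. Then~\eqref{eq:relation} gives $s=0$, and the
point is the origin. Hence the normals of the facets through a non-zero point lie in one of the
bases~\eqref{eq:basis}, and $C_a$ is good.

The relations~\eqref{eq:relation} form a basis of the lattice of relations, since they eliminate
$\nu_2,\ldots,\nu_{k+1}$. By Subsection~\ref{ss:cones}, the manifold $M_a:=M_{C_a}$ is simply connected and
\begin{equation} \label{eq:topology}
H_2(M_a;\Z)=\Z^k\,,\qquad c_1=-\left(|a_1|,\ldots,|a_k|\right).
\end{equation}

\subsection{A family of K\"ahler quotients}

We adapt the hyperk\"ahler quotient description of the $A_k$ surfaces~\cite{Kr} by adding coordinates $w_i$.
On $\C^{2k+n+1}$, with coordinates $(u_0,v_0,\ldots,u_k,v_k,w_1,\ldots,w_{n-1})$, let $\rho$ be the squared norm
and $\lambda=-\frac14 d\rho\circ J$ the standard Liouville form. Set
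\[
h_j=|u_j|^2-|v_j|^2\,,\qquad z_j=u_jv_j\,,\qquad s=\left(|w_1|^2,\ldots,|w_{n-1}|^2\right).
\]
For $t\in\R$, let $L_t$ be the set of non-zero solutions of
\begin{equation} \label{eq:level}
h_j-h_{j-1}=\la a_j,s\ra\,,\qquad z_j-z_{j-1}=t\,,\qquad j=1,\ldots,k\,.
\end{equation}
Let $K=\T^k$ act so that its $j$-th circle has weight $1$ on $u_j,v_{j-1}$, weight $-1$ on $v_j,u_{j-1}$, and
weights $-a_j$ on $w$. This action preserves every $z_j$. The first group of equations in~\eqref{eq:level} says that
$\lambda$ vanishes on its generators, i.e. that its moment map is zero.

At a point of $L_t$ at most one pair $(u_j,v_j)$ vanishes. Indeed, if two of them do, then~\eqref{eq:level}
gives $t=0$ and $w=0$. Then all $h_j$ and $z_j$ vanish, and the point is the origin. This has two consequences.
\begin{itemize}
\item The equations~\eqref{eq:level} are regular along $L_t$, because $(u_j,v_j)\mapsto(h_j,z_j)$ is a
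submersion away from $0$.
\item $K$ acts freely on $L_t$, because its characters on $u_0,\ldots,u_k$ have product $1$ and any $k$ of them form
a basis of its character lattice.
\end{itemize}
Therefore $Y_t:=L_t/K$ is a K\"ahler manifold of complex dimension $n+1$. Both $\rho$ and $\lambda$ descend to
it, and $d\lambda$ is the reduced K\"ahler form. The identity $\lambda=-\frac14d\rho\circ J$ also holds on $Y_t$,
since the horizontal spaces are complex subspaces. So $\rho$ is strictly plurisubharmonic on $Y_t$.

\begin{lemma} \label{lem:cone}
The level set $\{\rho=1\}\subset Y_0$, with contact form $\lambda$, is contactomorphic to $M_a$.
\end{lemma}
\begin{proof}
Scaling preserves $L_0$, so $Y_0$ is the symplectization of this compact level set. Let $\T^{n+1}$ act as
follows. The first circle has weights $(1,-1)$ on $(u_0,v_0)$. The second has weight $1$ on every $u_j$. The
others rotate the $w_i$. This action preserves $L_0$ and commutes with $K$. The monomials
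\[
v_0\cdots v_k\,,\qquad z_0\,,\qquad w_i\prod_j u_j^{(c_j)_i}
\]
are $K$-invariant and generically non-zero on $L_0$, and their weights form a basis of $\Z^{n+1}$. So the action
on $Y_0$ is effective. Its moment map is $\frac12(x,y,s)$, with $x=h_0$ and $y=\sum_j|u_j|^2$.

A point of $Y_0$ is determined, up to this action, by $(x,s,|z_0|)$. This triple takes every non-zero value with
$s_i\geq0$ and $|z_0|\geq0$. In particular $Y_0$ is connected. Moreover,
\[
h_j=x+\la c_j,s\ra\,,\qquad |u_j|^2=\tfrac12\Big(h_j+\sqrt{h_j^2+4|z_0|^2}\,\Big),
\]
and the last expression increases from $\max(h_j,0)$ to infinity with $|z_0|$. So the moment cone is $C_a$, and
the lemma follows from Lerman's classification.
\end{proof}

\subsection{The Stein filling}

The equations~\eqref{eq:level} and $\rho=1$ are jointly regular along the compact set $L_0\cap\{\rho=1\}$. For
small $t$, the level sets $\{\rho=1\}\subset Y_t$ therefore form a smooth family of closed contact manifolds. By
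Gray's theorem and Lemma~\ref{lem:cone}, they are all contactomorphic to $M_a$. Fix a small $t\neq0$. Then $L_t$ is
closed in $\C^{2k+n+1}$, and $W:=\{\rho\leq1\}\subset Y_t$ is a Stein domain filling $M_a$.

\begin{lemma} \label{lem:index}
The critical points of any Morse function sufficiently $C^2$-close to $\rho$ on $W$ have index at most $2$.
\end{lemma}
\begin{proof}
Consider the circle action on $Y_t$ with weight $1$ on all the $w_i$. It preserves $\rho$, and the value of
$\lambda$ on its generator is $\frac12|w|^2$. At a critical point of $\rho$ we have $\lambda=0$, hence $w=0$.

The set $S=\{w=0\}\subset Y_t$ is a complex surface. At a critical point the tangent space of $Y_t$ is
$TS\oplus\C^{n-1}$, where the circle acts trivially on $TS$ and by scalars on $\C^{n-1}$. The Hessian $Q$ of $\rho$
is invariant under the circle. So this splitting is $Q$-orthogonal, and $Q(Jv)=Q(v)$ on $\C^{n-1}$.

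Strict plurisubharmonicity gives $Q(v)+Q(Jv)>0$ for all $v\neq0$. Hence $Q$ is positive definite on $\C^{n-1}$.
It also follows that a subspace of $TS$ on which $Q\leq0$ is totally real, so it has dimension at most $2$. Thus $Q$ is
positive definite on a subspace of codimension $2$. This is an open condition and the critical set is compact,
which proves the lemma.
\end{proof}

\subsection{End of the proof}

The group $GL(k,\Z)$ acts transitively on the vectors of a given divisibility. By Lemmas~\ref{lem:subcritical}
and~\ref{lem:index}, together with~\eqref{eq:topology}, the contact manifold $M_a$ depends only on $n$, $k$ and
\[
m=\gcd\left(|a_1|,\ldots,|a_k|\right).
\]
On the other hand, by~\eqref{eq:basis} and~\eqref{eq:relation}, the normals $\nu_{l-1},\nu_l,\nu_{l+1}$ and the
$e_{i'}$ with $i'\neq i$ have determinant $\pm(a_l)_i$. So $V(C_a)$ is at least the largest entry of $a$.

Given $m$ and $N\geq n-1$, choose $a$ with $|a_1|=Nm$ and $|a_l|=(N+1)m$ for $l\geq2$. All these cones give the
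same contact manifold, and $V(C_a)\geq Nm/(n-1)$ is unbounded. This proves Theorem~\ref{thm:infinite}.
Example~\ref{ex:five} is the case $n=k=2$, written in the basis $\{\nu_1,\nu_2,e_1\}$. \qed

\begin{rem}
The bases~\eqref{eq:basis} subdivide the dual of $C_a$ into $k+1$ unimodular cones. The corresponding toric
filling is obtained by taking $t=0$ and adding a positive constant to the right hand side of the first equations
in~\eqref{eq:level}. Its Euler characteristic is $k+1$, as is that of $W$. So the contact manifold remembers the
normalized volume $k+1$ covered by the simplices of this subdivision, and forgets $V$. In the setting
of~\cite{AM} these two volumes are equal.
\end{rem}

\section{Proof of Theorem~\ref{thm:rigid}}
\label{s:rigid}

We may assume that the contactomorphism preserves co-orientations. Otherwise, replace $\omega'$ by $-\omega'$ and
at the end compose with the ring automorphism that is $-1$ in degree two. So we have one co-oriented contact
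manifold $(M,\xi)$ with two connection forms $\alpha$ and $\alpha'$, with bases $B$ and $B'$. The steps are:
\begin{itemize}
\item[1)] Build a closed symplectic manifold $X$ containing $B$ and $B'$ as disjoint divisors.
\item[2)] Find a non-zero invariant of $X$ in a class that meets $B'$ exactly once.
\item[3)] Use the WDVV equation to show that the top intersection form of $X$ vanishes on a hyperplane.
\item[4)] Read this as an identity between the intersection forms of $B$ and $B'$.
\end{itemize}

\subsection{Two Reeb flows and one closed manifold}

Write the Liouville form of the symplectization of $M$ as $r\alpha=r'\alpha'$. The positive functions $r$ and $r'$
generate free circle actions, and $r/r'$ is bounded above and away from zero. Choose $\epsilon>0$ with
$\{r\leq\epsilon\}\subset\{r'<1\}$. Let $(X,\Omega)$ be the symplectic cut of
\[
\{r\geq\epsilon,\ r'\leq1\}
\]
along both boundary components. It contains disjoint symplectic divisors $Z\cong(B,\epsilon\omega)$ and
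$Z'\cong(B',\omega')$. Their Poincar\'e duals $z,z'$ satisfy
\begin{equation} \label{eq:classes}
zz'=0\,,\qquad z|_Z=-[\omega]\,,\qquad z'|_{Z'}=[\omega']\,,\qquad [\Omega]=z'-\epsilon z\,.
\end{equation}
The last equality is Stokes' theorem for the Liouville form. (If $\alpha$ and $\alpha'$ are toric for the same
action, then $X$ is toric, and the vertices of its polytope correspond to the simplices of the two subdivisions
defined by the Reeb vectors.)

The Liouville flow shows that $X\setminus Z'$ retracts onto $Z$, and $X\setminus Z$ onto $Z'$. Neither base has odd
cohomology, so the Gysin sequences break into short exact sequences with integer coefficients:
\begin{equation} \label{eq:gysin}
\begin{gathered}
0\to H^{j-2}(B')\to H^j(X)\to H^j(B)\to0\,,\\
0\to H^{j-2}(B)\to H^j(X)\to H^j(B')\to0\,.
\end{gathered}
\end{equation}
In particular $H^*(X)/z'H^*(X)\cong H^*(B)$. By induction on the degree, $H^*(X)$ is generated in degree two.

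\begin{lemma} \label{lem:positive}
Suppose that $X$ has a non-zero invariant, absolute or relative to $Z$, in a class $A\neq0$. Then $\Omega(A)>0$ and
$z'(A)\geq0$. If $z'(A)=0$, then $z(A)<0$, $c_1(A)\leq0$, and the invariant has no point insertion.
\end{lemma}
\begin{proof}
Choose a tame $J$ that makes $Z$ and $Z'$ holomorphic, is circle invariant near $Z$, and restricts on $Z$ to the
structure given by (N). A non-constant $J$-sphere inside $Z'$ has $z'>0$ by~\eqref{eq:classes}. Any other one has
$z'\geq0$ by positivity of intersections. If $z'=0$ on such a sphere, then $z<0$ because its area is positive, so it lies
in $Z$. There $c_1(X)$ restricts to $c_1(B)-[\omega]$, which is non-positive on the sphere by (N).

A non-zero invariant gives a stable $J$-holomorphic map to $X$ in class $A$. In the relative case, one first collapses
the expanded target onto $X$. If there is a point insertion, this map can be required to pass through a point outside
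$Z$. The lemma follows.
\end{proof}

Since relative invariants have $z(A)\geq0$, the non-zero ones with $A\neq0$ have $z'(A)\geq1$. Let
\[
\Aa:=\{A\in H_2(X;\Z)\mid z'(A)=1,\ z(A)\geq1\}\,.
\]
A class in $\Aa$ with a non-zero invariant has area $1-\epsilon z(A)>0$. So $z$ is bounded on such classes.

\subsection{A non-zero invariant}

Passing uniruledness through a cobordism by degeneration is an idea used by McLean~\cite{McL}. The second and third
parts of the next proof are special cases of arguments of Maulik--Pandharipande~\cite{MP} and
Hu--Li--Ruan~\cite{HLR}. We give them in full because we need to control the homology class.

\begin{prop} \label{prop:exists}
$X$ has a non-zero primary invariant with a point insertion in some class of $\Aa$.
\end{prop}
\begin{proof}
\emph{A relative invariant.} Choose $\epsilon'>0$ with $\{r'\leq\epsilon'\}\subset\{r<\epsilon\}$. The symplectic cut of
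$\{\epsilon'\leq r'\leq1\}$ is an $S^2$-bundle over $B'$, and its fiber class $F$ has $\la\pt\ra_F=1$. Cut this bundle
along $\{r=\epsilon\}$. One of the pieces is $X$, and we put the point there.

The class $F$ meets $Z'$ once, and it also meets the section $\{r'=\epsilon'\}$, which lies in the other piece. So any
tree contributing to the degeneration formula has vertices on both sides. Each vertex on the side of $X$ then has
$z\geq1$, hence $z'\geq1$, and the values of $z'$ add up to $1$. Thus there is exactly one such vertex, and
\begin{equation} \label{eq:relative}
\la\pt\mid\eta\ra_A\neq0\qquad\text{for some $A\in\Aa$ and some $\eta$.}
\end{equation}

\emph{A descendant invariant.} Call the pair $(d,\delta)=(1,1)$ trivial. Among all $(A,\eta)$ as
in~\eqref{eq:relative}, first maximize $z(A)$. Then minimize the number $l$ of non-trivial pairs
$(d_1,\delta_1),\ldots,(d_l,\delta_l)$ in $\eta$. Then minimize $d_1+\cdots+d_l$. With $\iota:Z\to X$ the inclusion,
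consider the absolute invariant
\[
I:=\la\pt,\tau_{d_1-1}\iota_*\delta_1,\ldots,\tau_{d_l-1}\iota_*\delta_l\ra_A\,.
\]
Cut $X$ along a level of $r$ slightly above $\epsilon$. The pieces are a deformation of $(X,Z)$, where we put the
point, and an $S^2$-bundle $p:P\to Z$, where we put the other insertions.

As before, a contributing tree has exactly one vertex on the side of $X$. It contributes a factor
$\la\pt\mid\eta'\ra_{A_0}$, and each pair of $\eta'$ leads to its own vertex in $P$. If $A_v$ are the classes of these
vertices, then $A=A_0+\sum p_*A_v$. Taking an almost complex structure on $P$ for which $p$ is holomorphic, we see that
$z(p_*A_v)=-\omega(p_*A_v)\leq0$, with equality only for multiples of the fiber. So $A_0\in\Aa$ and $z(A_0)\geq z(A)$. By
maximality, $A_0=A$ and every $A_v$ is a multiple of the fiber.

Now apply~\eqref{eq:fiber}. The vertex of a non-trivial pair of $\eta'$ must carry an insertion, and $\eta'$ has at least
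$l$ non-trivial pairs. So it has exactly $l$, each with exactly one insertion. The pair with the $i$-th insertion has order at
most $d_i$. By minimality of $\sum d_i$ its order is $d_i$, and then its weight is $\delta_i$. The number of trivial
pairs is determined by $z(A)$, so $\eta'=\eta$. Hence $I$ is a positive multiple of $\la\pt\mid\eta\ra_A$, and $I\neq0$.

\emph{A primary invariant.} Suppose that the proposition is false. We show, by induction on $\sum a_i$, that
$\la\pt,\tau_{a_1}\gamma_1,\ldots,\tau_{a_k}\gamma_k\ra_A=0$ for all $A\in\Aa$. This contradicts $I\neq0$.

Let $a_1>0$ and $k\geq2$. The topological recursion relation writes the invariant as a sum of products
\[
\la\tau_{a_1-1}\gamma_1,\ldots,T\ra_{A_1}\,\la T^\vee,\pt,\tau_{a_2}\gamma_2,\ldots\ra_{A_2}\,,\qquad A_1+A_2=A\,,
\]
where $T$ runs over a homogeneous basis of $H^*(X;\Q)$. Consider a non-zero product. If $A_2\neq0$, then
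Lemma~\ref{lem:positive} gives $z'(A_2)=1$, $z'(A_1)=0$ and $z(A_1)\leq0$. So $A_2\in\Aa$, and the second factor vanishes
by induction. If $A_2=0$, then $T^\vee$ has degree zero. So $T$ is a multiple of $\pt$, and the first factor vanishes by
induction. Finally, the case $k=1$ follows from the case $k=2$, the induction hypothesis and the divisor axiom
\[
\la\pt,\tau_a\gamma,z'\ra_A=\la\pt,\tau_a\gamma\ra_A+\la\pt,\tau_{a-1}(z'\gamma)\ra_A\,. \qedhere
\]
\end{proof}

\subsection{The volume identity}

By~\eqref{eq:dim} and the unit axiom, the class given by Proposition~\ref{prop:exists} has $c_1\geq2$. Among all classes
in $\Aa$ with $c_1\geq2$ and some non-zero primary invariant, choose $f$ with $\mu:=z(f)\geq1$ maximal. Let
\[
\Lambda:=\{D\in H^2(X;\Z)\mid D(f)=0\}\,,\qquad\text{so that}\qquad H^2(X;\Z)=\Lambda\oplus\Z z'\,.
\]

\begin{prop} \label{prop:volume}
We have $c_1(f)=2$, and $\int_X D_0\cdots D_n=0$ for all $D_0,\ldots,D_n\in\Lambda$.
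\end{prop}
\begin{proof}
There is no decomposition $f=f_1+f_2$ into non-zero classes that both have non-zero primary invariants. Otherwise, by
Lemma~\ref{lem:positive}, we could assume $z'(f_1)=0$, $z(f_1)<0$ and $c_1(f_1)\leq0$. Then $f_2\in\Aa$, $c_1(f_2)\geq2$
and $z(f_2)>\mu$, against the choice of $f$.

Let $D\in\Lambda$ and $x,y\in H^*(X;\Q)$, and let $S$ be any list of primary insertions. Consider the WDVV equation
in class $f$ for the four classes $D,x,y,z'$, with extra insertions $S$. Only the terms with a classical factor survive:
\[
\la Dx,y,z',S\ra_f+\la D,x,yz',S\ra_f=\la Dy,x,z',S\ra_f+\la D,y,xz',S\ra_f\,.
\]
Since $D(f)=0$ and $z'(f)=1$, the divisor axiom gives
\begin{equation} \label{eq:move}
\la Dx,y,S\ra_f=\la x,Dy,S\ra_f\,.
\end{equation}

The class $z-\mu z'$ lies in $\Lambda$, and $z'(z-\mu z')=-\mu z'^2$ with $\mu\neq0$. So $H^*(X;\Q)$ is spanned by
monomials $D_1\cdots D_j$ and $D_1\cdots D_jz'$, with $j\geq0$ and $D_i\in\Lambda$. Take a non-zero primary invariant in
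class $f$ whose insertions are such monomials. By~\eqref{eq:dim} it has at least one insertion. Use~\eqref{eq:move} to move
all the factors $D_i$ to the first one. The other insertions become $1$ or $z'$. The unit axiom excludes $1$, and the
divisor axiom removes $z'$.

We get $\la\gamma\ra_f\neq0$ for some $\gamma$, of degree $2(n-1+c_1(f))$ by~\eqref{eq:dim}. This degree is at most
$2n+2$. Hence $c_1(f)=2$ and $\la\pt\ra_f\neq0$. Using~\eqref{eq:move} again,
\[
\Big(\int_XD_0\cdots D_n\Big)\la\pt\ra_f=\la D_0\cdots D_n,z'\ra_f=\la1,D_0\cdots D_nz'\ra_f=0\,. \qedhere
\]
\end{proof}

\subsection{End of the proof}

Let $R:\Lambda\to H^2(B;\Z)$ and $R':\Lambda\to H^2(B';\Z)$ be the restrictions to $Z$ and $Z'$.
By~\eqref{eq:gysin}, $R$ is an isomorphism. Put $\theta=R'\circ R^{-1}$. Proposition~\ref{prop:volume} with
$D_0=z-\mu z'$ gives
\begin{equation} \label{eq:volume}
\int_Bx_1\cdots x_n=\mu\int_{B'}\theta(x_1)\cdots\theta(x_n)\qquad\text{for all }x_i\in H^2(B;\Z)\,.
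\end{equation}
The generator of $H^{2n}(B;\Z)$ is an integral combination of such products, so $\mu=1$. Then
$H^2(X;\Z)=\Lambda\oplus\Z z$, and by~\eqref{eq:gysin} the maps $R'$ and $\theta$ are isomorphisms too.

The class $z'-z\in\Lambda$ restricts to $[\omega]$ on $Z$ and to $[\omega']$ on $Z'$. The class $c_1(X)-z-z'$ lies in
$\Lambda$ because $c_1(f)=2$, and by adjunction it restricts to $c_1(B)$ and $c_1(B')$. So $\theta$ preserves the symplectic
class and the first Chern class.

Finally, $H^*(B;\Z)$ is torsion free, because it is concentrated in even degrees. By Poincar\'e duality, a homogeneous polynomial in
degree two classes vanishes in it exactly when its product with every monomial of complementary degree has integral zero.
The same holds for $B'$. So~\eqref{eq:volume} with $\mu=1$ shows that $\theta$ extends to a ring isomorphism. \qed

\section{Regular toric contact structures in dimension $5$}
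\label{s:dim5}

In this section we prove Theorem~\ref{thm:five}. Symplectomorphic bases have contactomorphic prequantizations, so only
the converse needs an argument. It is the combination of the next two lemmas, since a toric symplectic $4$-manifold is
rational and $c_1\cdot[\omega]$, the lattice perimeter of its polygon, is positive.

\begin{lemma} \label{lem:lattice}
If two integral toric symplectic $4$-manifolds have contactomorphic prequantizations, then there is an isometry
$H^2(B;\Z)\to H^2(B';\Z)$ that preserves the symplectic class and the first Chern class.
\end{lemma}
\begin{proof}
If either base satisfies (N), apply Theorem~\ref{thm:rigid}. Otherwise, regard each base as a projective surface with an
ample class $e=[\omega]$, for which $e-c_1$ is not nef. By~\cite{Fu}, a smooth polarized surface with this property is either
$\CP^2$ with $e$ of degree $1$ or $2$, or a $\CP^1$-bundle over a curve with $e$ of degree $1$ on the fibers.

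The first two cases give $S^5$ and $\R\CP^5$, which topology distinguishes from each other and from the third case. In
the third case the curve is rational, and $H^2(B;\Z)$ has a basis $e,F$ with
\[
F^2=0\,,\qquad e\cdot F=1\,,\qquad e^2\geq2\,,\qquad c_1(B)=2e-(e^2-2)F\,.
\]
Then $H^2(P(B,\omega);\Z)=H^2(B;\Z)/\Z e$ is generated by $F$, and $c_1(\xi)=-(e^2-2)F$. So the contact structure determines
$e^2$, and $e^2$ determines all the data above.
\end{proof}

\begin{lemma} \label{lem:torelli}
Let $(B,\omega)$ and $(B',\omega')$ be integral rational symplectic $4$-manifolds with $c_1\cdot[\omega]>0$. If an isometry
$\theta:H^2(B;\Z)\to H^2(B';\Z)$ preserves the symplectic class and the first Chern class, then they are symplectomorphic.
\end{lemma}
\begin{proof}
This follows from standard results on rational $4$-manifolds (see~\cite[Chapter 13]{MS}), by induction on $b_2$. Let
$\mathcal E$ be the set of classes $E$ with $E^2=-1$, $c_1\cdot E=1$ and $[\omega]\cdot E>0$. It contains the classes of all
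exceptional spheres, and $\theta$ identifies it with the corresponding set for $B'$.

If $\mathcal E$ is empty, both manifolds are minimal. They are then $\CP^2$ or $S^2\times S^2$ with a standard
form~\cite{Ta,LM,LL}, which is determined by $b_2$, $[\omega]^2$ and $c_1\cdot[\omega]$.

Otherwise, choose $E\in\mathcal E$ of least area. We have $E^2+c_1\cdot E=0$ and $[\omega]\cdot(-c_1-E)<0$. Under these
conditions the wall crossing formula and Taubes' theorem~\cite{LL,Ta} represent $E$ by a $J$-holomorphic curve, possibly
with several or multiple components. Since $E^2<0$, some component has negative square, and for generic $J$ it is an
exceptional sphere. By minimality of the area, this sphere is the whole curve. Likewise, $\theta(E)$ is the class of an
exceptional sphere in $B'$.

Blow down both spheres. The new manifolds are rational and integral, $c_1\cdot[\omega]$ has increased by $[\omega]\cdot E$,
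and $\theta$ restricts to an isometry of the same kind. By induction they are symplectomorphic. The blow-up of a rational
symplectic $4$-manifold is determined up to symplectomorphism by the area of the exceptional sphere~\cite{Mc1}. Hence $B$ and
$B'$ are symplectomorphic.
\end{proof}

\end{document}
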